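\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{\Large \bf Synchronization of Optical Spatiotemporal Chaos \\ with a Weak Control Beam}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove, in the standard model of a light valve with optical feedback, that a slave can be completely synchronized to any master dynamics by a control beam whose ratio to the pump tends to zero as the pump grows. Without diffusion, a control intensity independent of the pump is enough.
\end{abstract}

\maketitle

Two chaotic systems that interact can forget their separate initial conditions and share a single trajectory \cite{review,pc}. This effect, called complete synchronization (CS), requires a coupling that overcomes the instability of the dynamics. Every actuator has a limited range, so it matters how the coupling signal must grow as the system is driven harder.

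For space-extended systems, much of the evidence comes from a liquid crystal light valve (LCLV) with optical feedback. Neubecker and G\"utlich correlated two such systems by unidirectional injection \cite{ng}. Ramazza, Bortolozzo and Boccaletti obtained CS by replaying a recorded master and feeding back the intensity error \cite{rbb}, and Havermann {\it et al.} obtained it with incoherent coupling \cite{hgd}. Broad-area lasers have since been partially synchronized \cite{vcsel}. In Refs.~\cite{ng,rbb} the coupling was a sizable fraction of the loop intensity, and the correlation fell as the pump was raised.

On the theoretical side, global CS is proved for feedback with a large gain \cite{aot}. It is also proved for saturated feedback in the Schl\"ogl equation, provided the saturation level is large enough \cite{akr}. Schemes using small perturbations rely on a spontaneous close approach of the two trajectories \cite{lg}, or are supported by simulations \cite{bba}. We know of no guarantee of CS in the LCLV with a signal of smaller order than the pump.

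In this Letter we give such a guarantee, for arbitrary initial states and with no assumption on the master dynamics. The control beam writes a fine phase screen on the valve, which diffracts the pump out of the aperture and shuts the loop. The slave is then brought to a suitable state, and the screen is removed so that it lands on the master. Without diffusion the screen also acts as a hologram, and the slave's own pump does the steering.

We use the model \cite{firth} of Ref.~\cite{rbb}, on a periodic square of side $2\pi$, with time in units of the relaxation time. The aperture transmits the $N$ waves $e_k=e^{ik\cdot x}$ with $k$ in $S=\{k\in\mathbb Z^2:|k|\le K\}$, where $K\ge\sqrt2$. They span a space $\mathcal E$, with orthogonal projector $P$. The loop acts as $He_k=e^{-i\sigma|k|^2}Pe_k$, so a phase $\phi$ produces the intensity $J(\phi)=|He^{i\phi}|^2$. The master and slave phases obey
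\begin{equation}
u_t+Au=pJ(u),\qquad v_t+Av=pJ(v)+s. \label{model}
\end{equation}
Here $A=1-D\nabla^2$, $p$ is the pump, and $s$ is the control intensity in the same units. A uniform bias makes $s$ nonnegative and only adds a uniform phase to $v$.

We write $\langle\cdot\rangle$ for the spatial mean, $\Pi\phi=\phi-\langle\phi\rangle$, $\|\cdot\|$ for the sup norm and $\|\cdot\|_2$ for the rms norm. The sup distance of $\phi$ from the constants is $[\phi]$. The operator $e^{-At}$ contracts $\|\cdot\|$, $\|\cdot\|_2$ and $[\cdot]$ by $e^{-t}$. Since $\|Hg\|\le\sqrt N\|g\|_2$,
\begin{equation}
0\le J\le N,\qquad \|J(\phi)-J(\phi')\|\le2N[\phi-\phi']. \label{lip}
\end{equation}
Moreover, $\Pi J$ lies in the space $V$ of real, zero-mean trigonometric polynomials with spectrum in $S-S$. Its dimension is $n\ge24$. Constants $C$ never depend on $p$ or on the initial states.

The coupling of Ref.~\cite{rbb} is
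\begin{equation}
s=\gamma p\,\bigl(J(u)-J(v)\bigr). \label{prop}
\end{equation}
Around the flat master $u=p$, an error in a mode $k\in S$ grows at the rate $2(1-\gamma)p\sin(\sigma|k|^2)-1-D|k|^2$. Stable CS therefore needs $\gamma\ge1-1/I$, where $I>1$ is the pump divided by its pattern-forming threshold. When (\ref{prop}) is switched on between two given different patterns, it thus calls for a signal of order $p$.

By a {\it locking protocol} we mean the following. Given a bound $R$ on the continuous initial phases $u(0)$ and $v(0)$, it prescribes a time $T$ and a signal $s$. The signal is computed from the recorded master intensity and the current slave intensity. From $T$ onward it is (\ref{prop}) with $\gamma=1$. Then $(\partial_t+A)(v-u)=0$, so the phase error, the intensity error and $s$ all decay as $e^{-t}$. The quantity of interest is the amplitude $a=\sup_{t\ge0}\|s(t)\|$. The choice $T=0$ gives $a\le Np$.

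{\bf Theorem 1.} {\it For all $D\ge0$, $p\ge2$ and $R$, there is a locking protocol with
\[
a\le C\bigl(\sqrt{p\ln p}+\Delta\bigr),\qquad \Delta\le Cp^{\,n/(n+2)},
\]
where $\Delta=\|\Pi u(T)\|_2$ is the modulation depth of the master. In particular, $a/p\to0$ as $p\to\infty$, uniformly over masters and initial states.}

{\bf Theorem 2.} {\it Let $a_*>\pi/2$. There is $p_0$, and for each $p\ge p_0$ there is $D_0>0$, such that for $0\le D\le D_0$ and every $R$ some locking protocol has $a\le a_*$.}

At $D=0$, the single amplitude $\max(a_*,Np_0)$ therefore serves for all pumps. The limiting value $\pi/2$ is independent of the area, the aperture and the diffraction length. Since the threshold pump is at least $1/2$, the biased beam need only slightly exceed $2\pi$ times that threshold, however large $p\ge p_0$ is.

We begin by bounding the master. Choose a primitive $c\in\mathbb Z^2$ for which the numbers $k\cdot c$, $k\in S-S$, are distinct. Complete it to a lattice basis $(c,c')$ and put $x=y_1c+y_2c'$. Then $k\cdot x=k_1y_1+k_2y_2$ with integers $k_1,k_2$, and the $k_1$ are distinct on $S-S$. We write $\partial_j$ for $\partial/\partial y_j$.

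For $w\in V$, the Vandermonde determinant of the $k_1$ gives $\max_{1\le j\le n}|\partial_1^jw|\ge\|w\|_2/C$ at every point. Each circle $y_2={\rm const}$ splits into boundedly many arcs on which $\partial_1w$ is monotone and one fixed $j$ attains this maximum. On such an arc, van der Corput's lemma \cite{stein} bounds $|\int e^{iw}g\,dy_1|$ by $C\|w\|_2^{-1/j}(\sup|g|+\int|\partial_1g|)$. Taking $g=e_{-k}$ gives $J(w)\le C\|w\|_2^{-2/n}$. With $W=p^{n/(n+2)}$, this implies
\begin{equation}
pJ(w)\le CW\quad\text{for }w\in V,\ \|w\|_2\ge W. \label{vdc}
\end{equation}

The recorded intensity determines
\[
\bar u(t)=p\int_0^te^{-A(t-t')}\,\Pi J(u(t'))\,dt'\in V,
\]
which satisfies $\|\bar u\|_2\le Np$ and $[u-\bar u]\le Re^{-t}$. Once $2NpRe^{-t}\le1$, Eqs.~(\ref{lip}) and (\ref{vdc}) give $\frac{d}{dt}\|\bar u\|_2\le-\|\bar u\|_2+CW$ whenever $\|\bar u\|_2\ge W$. After a further time $\ln(Np)$ we have
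\begin{equation}
\|\bar u\|_2\le CW, \label{depth}
\end{equation}
with $C$ independent of $D$. This proves the bound on $\Delta$.

Both theorems now reduce to finding a path. Let $r(t)$, $T_0\le t\le T$, be a continuous, piecewise smooth reference phase with $r(T)=\bar u(T)$. We call
\[
s_r=r_t+Ar-p\Pi J(r)
\]
its cost, and we apply the signal
\begin{equation}
s=r_t+Ar-p\Pi J(v). \label{track}
\end{equation}
Then $(\partial_t+A)(v-r)$ is spatially uniform, so $[v-r]$ decays. Also $\|s-s_r\|\le4Np[v-r]$.

Fix $0<\eta\le1$ and put $\kappa=\eta/(4Np)$. Suppose that $[v-r]\le\kappa$ at $T_0$, and that $T$ is large enough for (\ref{depth}) and for $Re^{-T}\le\kappa$. Then $[v-u]\le2\kappa$ at $T$, so the signal (\ref{prop}) stays below $\eta$ afterward. Hence
\begin{equation}
\sup_{t\ge T_0}\|s\|\le\sup_{T_0\le t\le T}\|s_r\|+\eta. \label{red}
\end{equation}

{\it Proof of Theorem 1.} Put $\eta=1$, $a_0=\sqrt{p\ln p}$, $\Lambda=1+4DK^2$ and $M=2Ne^\Lambda$. We first construct a diffuser $\theta(x)$ with $\|\theta\|\le9\pi$, $\|A\theta\|\le Ca_0$ and
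\begin{equation}
pJ(\theta+w)\le Ca_0\quad\text{for }w\in V,\ \|w\|_2\le Mp. \label{diff}
\end{equation}

Divide the square into $q^2$ cells, with $q=\lceil3\sqrt{a_0}\rceil$. Let $0\le\psi_j\le1$ be smooth, equal to 1 on cell $j$ and supported in the surrounding $3\times3$ block, with $\|\nabla^2\psi_j\|\le Cq^2$. Set $\theta=\sum_j\xi_j\psi_j$, where the $\xi_j$ are independent and uniform on $[-\pi,\pi]$. The bounds on $\theta$ and $A\theta$ always hold.

At each point some $\psi_j$ equals 1, so $X=\langle e^{i(\theta+w)}e_{-k}\rangle$ has zero expectation. Changing one $\xi_j$ changes $X$ by at most $18/q^2$. By the bounded differences inequality \cite{mcd}, $|X|>2\ell$ has probability at most $4e^{-\ell^2q^2/162}$. Now $X$ is 1-Lipschitz in $w$, and the ball in (\ref{diff}) has a $1/q$-net of at most $(3Mpq)^n\le p^C$ points. A union bound over this net and over $k\in S$ gives a realization with $|X|\le C\sqrt{\ln p}/q$ throughout. This is (\ref{diff}).

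The protocol starts with the static signal $s=A\theta$. Up to a constant,
\[
v=\theta+w+e^{-At}(v(0)-\theta),
\]
with $w\in V$ and $\|w\|_2\le Np$. After a waiting time, (\ref{lip}) and (\ref{diff}) give $pJ(v)\le Ca_0$. We then switch to (\ref{track}) with $r=\theta$. Now $w$ decays freely, so $pJ(v)$ and $\|s\|$ stay below $Ca_0$. After a finite time, $[v-\theta]\le\kappa$.

The end of the path is built backward. For $T-1/a_0\le t\le T$ let $r=a_0(T-t)\theta+w$, where
\[
w_t+Aw=p\Pi J(r),\qquad w(T)=\bar u(T).
\]
This is an ordinary differential equation on $V$, where $A\le\Lambda$. The cost of this piece is at most $a_0\|\theta\|+\|A\theta\|\le Ca_0$. Its starting value $w_*$ obeys
\[
\|w_*\|_2\le e^\Lambda\bigl(\|\bar u(T)\|_2+Np/a_0\bigr),
\]
which is at most $Mp$ and at most $C(\Delta+a_0)$. Finally, join $\theta$ to $\theta+w_*$ linearly in unit time. By (\ref{diff}) this costs at most $C(\Delta+a_0)$, and (\ref{red}) completes the proof. $\square$

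The term $\Delta$ appears because the control beam writes the pattern itself. To remove it, the pump must write the pattern through a hologram. A stationary field $E$ cannot hold a general pattern, since $|E|^2$ depends on only $2N-1$ real parameters while $n\approx4N$. Nor can a bounded beam alternate holograms quickly. We therefore use a static hologram that makes the phase oscillate by itself, with a prescribed mean force $f$.

{\bf Lemma.} {\it For each $\eta>0$ there are $f_0>0$ and smooth maps $f\mapsto\beta_f$, $f\mapsto Z_f$, defined for $f\in V$ with $\|f\|_2\le f_0$, such that
\begin{equation}
\partial_\tau Z_f=\Pi\,|H(\beta_fe^{iZ_f})|^2-f,\qquad\|Z_f\|\le\eta. \label{trap}
\end{equation}
Here $Z_f(\tau)$ is a $2\pi$-periodic $C^1$ curve in $V$, and $\beta_f(x)$ lies in a fixed finite-dimensional space of complex trigonometric polynomials.}

{\it Proof of Theorem 2.} Fix $\eta<1$ with $\pi/2+7\eta\le a_*$. Constants may now depend on $\eta$, but not on $D$.

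Following the practice of coding amplitudes in pure phase \cite{holo}, we interleave three phase levels $(\Theta_1,\Theta_2,\Theta_3)=(\chi,-\chi,\vartheta)$. Their area fractions are $(1-\lambda)/2$, $(1-\lambda)/2$ and $\lambda=\sin\eta/(1+\sin\eta)$. The mean transmission is
\[
\alpha=(1-\lambda)\cos\chi+\lambda e^{i\vartheta}.
\]
It vanishes at $\chi=\chi_0\equiv\pi/2+\eta$, $\vartheta=0$, and the map $(\chi,\vartheta)\mapsto\alpha$ is a local diffeomorphism there. Hence every field $\alpha(x,t)$ with $|\alpha|+|\alpha_t|$ small enough is produced by levels satisfying
\begin{equation}
|\partial_t\Theta_j+\Theta_j|\le\pi/2+2\eta. \label{lev}
\end{equation}

Put $J_\alpha(w)=|H(\alpha e^{iw})|^2$. We construct a path $(\alpha,w)$, with $w\in V$, whose residual
\[
d=w_t+w-p\Pi J_\alpha(w)
\]
satisfies $\|d\|\le2\eta$. It starts at $(0,Z_0(0))$ and ends at $(1,\bar u(T))$.

In the last unit of time take $\chi=\chi_0(T-t)$ and $\vartheta=0$. Then (\ref{lev}) holds, and the uniform transmission $\alpha$ rises from 0 to 1. Solve $d=0$ backward from $w(T)=\bar u(T)$. Since $J_\alpha\le J$ here, (\ref{vdc}), (\ref{depth}) and Gronwall's inequality show that $w_*=w(T-1)$ has $\|w_*\|_2\le B/2$, with $B=CW$. It remains to reach $(0,w_*)$.

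Set $\mu=B/f_0$ and $\varepsilon=\sqrt{\mu/p}$. Because $W=o(p)$, we have $\varepsilon\to0$ as $p\to\infty$. For each $b\in V$ with $\|b\|_2\le B$ we define three stages, each with its own time origin.

(i) For $0\le t\le1$ take $\alpha=\varepsilon t\beta_0$ and $w=Z_0(\mu t^3/3)$. By (\ref{trap}), $d=w$, so $\|d\|\le\eta$.

(ii) For $0\le t\le L$ put $f=tb/(\mu L)$ and
\[
\alpha=\varepsilon e^{-itb/L}\beta_f,\qquad w=tb/L+Z_f(\mu/3+\mu t).
\]
By (\ref{trap}), $p\Pi J_\alpha(w)=\mu\,\partial_\tau Z_f+tb/L$. The large terms cancel and leave
\[
d=Z_f+b/L+(\partial_fZ_f)\,b/(\mu L).
\]
With $L$ a large multiple of $B$, we get $\|d\|\le2\eta$ and $|\alpha|+|\alpha_t|\le C\varepsilon$.

(iii) During a time $\sqrt\varepsilon$, reduce $\alpha$ linearly to zero and solve $d=0$. Here $|\alpha_t|\le C\sqrt\varepsilon$ and $pJ_\alpha\le C\mu$. The final state $\Phi(b)$ is continuous in $b$, and
\[
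\|\Phi(b)-b\|_2\le\eta+C\sqrt\varepsilon\,B.
\]

Choose $p_0$ so that, for $p\ge p_0$, the last bound is at most $B/2$ and (\ref{lev}) holds in all three stages. Then $b\mapsto w_*+b-\Phi(b)$ maps the ball $\|b\|_2\le B$ into itself. Brouwer's theorem gives $b$ with $\Phi(b)=w_*$, which completes the path.

We now fix $p\ge p_0$ and realize the levels as stripes:
\[
\theta=\sum_{j=1}^3\psi_j(qy_1)\,\Theta_j,\qquad r=\theta+w.
\]
The $\psi_j$ form a smooth partition of unity on the circle. Outside narrow transition layers, they are the indicators of three arcs with the above fractions. By convexity $\theta$ also obeys (\ref{lev}), and $r(T)=\bar u(T)$.

The fields $\Theta_j$ and $w$ of all possible paths have uniformly bounded spatial derivatives. The Riemann--Lebesgue lemma therefore applies uniformly to the coefficients $\langle e^{ir}e_{-k}\rangle$, $k\in S$. Taking the layers narrow and then the integer $q$ large, we obtain
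\[
\|p\Pi(J(r)-J_\alpha(w))\|\le\eta
\]
along all paths. The starting value $r_0=r(T_0)$ has $\alpha=0$ and is independent of the master. So we can also arrange that $pJ(r_0+w')\le\kappa/4$ for all $w'\in V$ with $\|w'\|_2\le Np$. Finally, choose $D_0$ with $D_0\|\nabla^2r\|\le\eta$ along all paths. For $D\le D_0$ the cost
\[
s_r=(\theta_t+\theta)+d+p\Pi\bigl(J_\alpha(w)-J(r)\bigr)-D\nabla^2r
\]
is then at most $\pi/2+6\eta$.

Before $T_0$ we apply the static signal $s=Ar_0$, of size at most $\pi/2+3\eta$. Up to a constant, $v=r_0+w'+e^{-At}(v(0)-r_0)$. Here $w'\in V$ solves $w'_t+Aw'=p\Pi J(v)$ from zero, so $\|w'\|_2\le Np$. Hence
\[
pJ(v)\le\kappa/4+2Np(R+\|r_0\|)e^{-t}.
\]
It follows that $[v-r_0]\le\kappa$ after a time that is uniform over the initial states. Equation (\ref{red}) now gives $a\le\pi/2+7\eta$. $\square$

{\it Proof of the Lemma.} We construct a traveling wave for $f=0$ and show that the linearization about it is onto. A similar use of a specially built trajectory underlies Coron's return method \cite{coron}.

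For $E\in\mathcal E$ define $z_E\in V$ by $-\partial_1z_E=\Pi|E|^2$. For each integer $j$ consider the linear map
\[
\mathcal M_jh=H\bigl(h(y_2)\,e^{ijy_1}e^{iz_E}\bigr)
\]
from trigonometric polynomials $h$ to $\mathcal E$. We claim that, for almost every $E$, all the $\mathcal M_j$ are onto. The map $\mathcal M_j$ fails to be onto exactly when some nonzero $Q\in\mathcal E$ satisfies
\begin{equation}
\int_0^{2\pi}\overline Q\,e^{ijy_1}e^{iz_E}\,dy_1=0\quad\text{for all }y_2. \label{ann}
\end{equation}
This is the vanishing of a Gram determinant that is real analytic in $E$. It thus suffices to find, for each $j$, one $E$ for which (\ref{ann}) has no such solution.

Let $k^*\in S$ have the largest $k_1$, denoted $K_1$. Let $S'$ consist of the nonzero $l\in S$ not parallel to $k^*$. The vectors $l-k^*$, $l\in S'$, generate $\mathbb Z^2$. Indeed, in the original coordinates $S'$ contains the eight neighbors of the origin, except at most one opposite pair. If $k^*$ is off the axes, their differences include both unit vectors. If $k^*$ is on an axis, say the first, use $(1,1)-(0,1)$ and $(0,1)-k^*$.

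Consider
\[
E=e_{k^*}+\nu e_{-k^*}+\delta\sum_{l\in S'}g_le_l,\qquad \nu>0.
\]
At $\delta=0$ we have $\Pi|E|^2=2\nu\cos(2k^*\cdot x)$. So for small $\delta$, the function $\partial_1z_E$ has exactly $4K_1$ zeros $y^m$ on the circle $y_2=0$, all simple. Put $\omega_m=\partial_2z_E(y^m)$. At these zeros we may replace $\partial_2$ by $\partial_2-(k_2^*/K_1)\partial_1$, which annihilates the term of order $\delta^0$. With $l^\perp=l_2-k_2^*l_1/K_1\ne0$, this gives
\[
\omega_m=-2\delta\,{\rm Re}\sum_{l\in S'}g_l\,l^\perp\Bigl(\frac{e_{l-k^*}}{l_1-K_1}+\frac{\nu\,e_{l+k^*}}{l_1+K_1}\Bigr)+O(\delta^2).
\]
The sum is evaluated at the unperturbed zero, which does not depend on $\nu$. The characters $e_{l-k^*}$ separate points, because their frequencies generate $\mathbb Z^2$. Choosing the $g_l$ generic, then $\nu$ small, then $\delta$ small, we make all the $\omega_m$ distinct.

Now replace $E$ by $\sqrt\rho\,E$, which multiplies $z_E$ by $\rho$. Suppose that (\ref{ann}) holds with unit vectors $Q_\rho$ along a sequence $\rho\to\infty$. Evaluate it at $y_2=\zeta/\rho$, with $\zeta$ fixed. The stationary phase formula \cite{stein} gives
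\[
\sum_mA_m(\rho)\,\overline{Q_\rho(y^m)}\,e^{i\zeta\omega_m}=O(\rho^{-1/2}),
\]
where $A_m$ is independent of $\zeta$ and $|A_m|>0$ is independent of $\rho$. Along a subsequence, $Q_\rho\to Q\ne0$ and the $A_m$ converge. Since the $\omega_m$ are distinct, $Q$ vanishes at all $4K_1$ points $y^m$. But the $k_1$ are distinct on $S$, so $Q(\cdot,0)$ is a nonzero trigonometric polynomial of degree at most $K_1$. It has at most $2K_1$ zeros. This contradiction proves the claim.

We can therefore fix $E=\sum_kE_ke_k$ with all $E_k\ne0$, with $\|z_E\|<\eta$, and with every $\mathcal M_j$ onto. Choose $\beta_0(y_2)$ with $\mathcal M_0\beta_0=E$. Let $Z_0(\tau)$ and $E(\tau)$ be the translates of $z_E$ and $E$ under $y_1\mapsto y_1-\tau$. As $\beta_0$ does not depend on $y_1$, we have $H(\beta_0e^{iZ_0(\tau)})=E(\tau)$. So (\ref{trap}) holds for $f=0$.

The linearization of (\ref{trap}) is
\begin{align*}
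\mathcal L(\tilde Z,\tilde\beta)&=\partial_\tau\tilde Z-2\Pi\,{\rm Re}\bigl(\overline{E(\tau)}\,\tilde E\bigr),\\
\tilde E&=H\bigl((i\beta_0\tilde Z+\tilde\beta)e^{iZ_0}\bigr).
\end{align*}
It maps periodic $C^1$ curves in $V$, paired with trigonometric polynomials, to periodic continuous curves in $V$. Its restriction to $\tilde\beta=0$ has closed range of finite codimension, by the Fredholm alternative for periodic linear equations. If $\mathcal L$ were not onto, a nonzero periodic curve $\Psi(\tau)\in V$ would be orthogonal to its range.

Take $\tilde Z=0$ and $\tilde\beta=h(y_2)e^{ijy_1}$. Then $\tilde E=e^{ij\tau}(\mathcal M_jh)(y_1-\tau,y_2)$. As $h$ and $j$ vary, these fields include every complex multiple of every $e^{im\tau}e_k$, with $m\in\mathbb Z$ and $k\in S$. Orthogonality thus forces $P(\Psi E(\tau))=0$ for all $\tau$.

Orthogonality to $\mathcal L(\tilde Z,0)$ then reduces to $\int\langle\Psi\,\partial_\tau\tilde Z\rangle\,d\tau=0$, so $\Psi$ is independent of $\tau$. Consequently
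\[
\sum_{k\in S}E_k\,e^{-ik_1\tau}P(\Psi e_k)=0\quad\text{for all }\tau.
\]
The $k_1$ are distinct and $E_k\ne0$, so $P(\Psi e_k)=0$ for each $k\in S$. All Fourier coefficients of $\Psi$ on $S-S$ therefore vanish, and $\Psi=0$, a contradiction.

Thus $\mathcal L$ is onto, and it remains so when $\tilde\beta$ is restricted to a suitable finite-dimensional space. The implicit function theorem yields the smooth family $(Z_f,\beta_f)$ for small $f$. $\square$

As in Ref.~\cite{rbb}, we have used a recorded master, but a live one can be treated as well. The duration $T-T_0$ does not depend on $T_0$. Integrating the free model from $\bar u(T_0)$ predicts $u(T)$, up to a constant, with error at most $Re^{2Np(T-T_0)-T_0}$. For large $T_0$ this is below $\kappa$, so the prediction can replace $\bar u(T)$.

The weak beam comes at a price. The protocols need an exact model, feedback without latency, and a spatial resolution that grows with $p$. We have not estimated $p_0$ or $D_0$, and we claim no gain at the pumps $I\le4$ explored in Ref.~\cite{rbb}. A screen with $\|\theta\|<\pi/2$ cannot darken the loop, since ${\rm Re}\langle e^{i\theta}\rangle>0$. Whether some other mechanism beats $\pi/2$ remains open.

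In conclusion, complete synchronization of the LCLV model does not require a coupling comparable to its feedback loop. A control that is asymptotically negligible relative to the pump locks the slave onto every master trajectory, chaotic or not. Without diffusion, the control stays bounded at all pumps. The mechanism uses the aperture to shut the loop and the slave's own light to steer it, and it may carry over to other phase modulators with spatially filtered feedback.

\end{document}
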